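# A Short Proof of the Gap Theorem for the Dilation of Finite Point Sets

Claude

*Autonomous unpublished manuscript*

**Abstract**

Klein and Kutz showed that a finite planar point set is either contained in a finite plane graph of dilation 1, or forces every finite plane graph containing it to have dilation at least some $\lambda>1$. We give a short, self-contained proof that needs neither error estimates nor the classification of graphs of dilation 1. A limit of vertex sets whose dilation tends to 1 contains all of its own crossing points, and so it contains a disk as soon as it contains five suitably placed points. Magnifying each graph at an almost smallest such five-point configuration yields a contradiction.

## 1 Introduction

Imagine that some villages are to be joined by roads. There are no bridges, and every junction grows into a new village, whose inhabitants demand good connections of their own. This variant of a story told by Eppstein [2] raises two questions.

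**(A)** If all connections must be straight, and construction never ends, how are the villages distributed?

**(B)** In that case, can construction be completed if detours are tolerated, however small the tolerance?

The following notions make these questions precise. We write $pq$ for the closed segment from $p$ to $q$, and $|pq|$ for its length.

**Definition 1.** Two segments *cross* if they are not parallel and share a point interior to both, their *crossing point*. A set $X\subseteq\mathbb R^2$, finite or not, is *stable* if it contains all crossing points of segments with endpoints in $X$. The smallest stable set containing $P$ is denoted by $P^\infty$; it arises from $P$ by repeatedly adding all crossing points. A finite set $P$ is *stabilizing* if $P^\infty$ is finite.

Question A has the following answer [3, 4].

**Theorem 1.** *If a finite set $P$ is non-stabilizing, then the closure of $P^\infty$ contains a disk.*

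For Question B we consider finite *plane graphs*. Their edges are simple rectifiable arcs whose interiors avoid all vertices and all other edges.

**Definition 2.** Let $d_G$ denote shortest-path distance in a plane graph $G=(V,E)$. The *dilation* of $G$ and that of a finite set $P$ are
$$\delta(G)=\max_{p\ne q\in V}\frac{d_G(p,q)}{|pq|},\qquad \Delta(P)=\inf\{\delta(G)\mid G=(V,E)\text{ a finite plane graph},\ P\subseteq V\}.$$

Our purpose is a simple proof of the negative answer to Question B, due to Klein and Kutz [4].

**Theorem 2.** *If a finite set $P$ is non-stabilizing, then $\Delta(P)>1$.*

In [4] the infimum is taken over triangulations. These are plane graphs, so that version is included.

### 1.1 Related work

Eppstein [2] classified the plane graphs of dilation 1. Ebbers-Baumann et al. [1] introduced $\Delta(P)$ and proved that it never exceeds $1.1247$.

Klein and Kutz [4] derive Theorem 1 from a zig-zag construction that subdivides segments in controlled ratios. It starts from five points in convex position, whose existence in $P^\infty$ is stated without proof. For Theorem 2 they show that a vertex set of small dilation that approximates the boundary of a square also approximates that of a smaller square, with no loss in relative precision. This takes a detailed error analysis, which also yields a set of 200 points with dilation above $1.0000047$. The gap theorem appeared in journal form in [5]. We have not consulted the full text of that version, and our comparisons refer to [4].

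Grüne and Kamali Sarvestani [3] independently proved Theorem 1, and determined the exact region of density. A case analysis leads them to a triangle with an extra point on each of two sides, which they treat by a projective map and an induction over rational numbers.

We use several ideas from these papers. The triangle with two extra points comes from [3], and our two ways of finding it have counterparts among the cases there. From [4] we take the subdivision of a segment by projecting a crossing point onto it, the ellipse argument behind Lemma 3, and the plan of contradicting finiteness by passing to a smaller scale. Rescaling at an almost extremal place and taking a limit is the familiar blow-up method of analysis.

### 1.2 Overview

The simplification comes from working with *closed* stable sets. In Section 2 we show that such a set contains a disk once it contains a five-point configuration that we call a seed. Ratios need no control, because a closed set fills a segment as soon as it leaves no gaps in it. Section 3 shows that graphs whose dilation tends to 1 have a closed stable limit. Theorem 2 follows in Section 4, where a rescaling takes the place of the error analysis of [4].

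This proof gives no numerical bound. For readers who want one, the Appendix shows directly that a $200\times200$ grid has dilation at least $1.0001$. Neither theorem depends on the Appendix.

## 2 The Density of Stable Sets

**Definition 3.** Five points $p,q,r,s,t$ form a *seed* if $pq$ crosses $rs$, and $t$ lies on neither of the two lines spanned by these segments.

**Lemma 1.** *If a finite set $P$ is non-stabilizing, then $P^\infty$ contains a seed.*

*Proof.* Since $P$ is not stable, two segments with endpoints in $P$ cross, say at $c$. Let $L$ and $M$ be their lines. If $P^\infty$ contains no seed, then $P^\infty\subseteq L\cup M$. A segment with endpoints in $L\cup M$ lies in $L$, lies in $M$, or has no interior point in $L\cup M$. So $c$ is the only crossing point that can ever be added, and $P^\infty= P\cup\{c\}$ is finite, a contradiction. □

**Lemma 2.** *A closed stable set $X$ that contains a seed contains a disk.*

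*Proof.* **Step 1.** *The set $X$ contains the corners of a triangle $wuv$, together with interior points $a$ of $wu$ and $b$ of $wv$.*

Let $p,q,r,s,t$ be the seed, and let $c\in X$ be the crossing point of $pq$ and $rs$. By symmetry we may assume that $t$ lies in the open angle $\angle pcr$. If $t$ is interior to the triangle $pcr$, then $qt$ crosses $cr$ at a point $m\in X$, and we take the triangle $qpt$ with the points $c,m$. Otherwise $ct$ meets the interior of $pr$ at a point $m$. This point is $t$ or a crossing point, so $m\in X$, and we take the triangle $pqr$ with the points $c,m$.

**Step 2.** *The segment $ab$ lies in $X$.*

If not, then since $X$ is closed there are distinct points $x,y\in X\cap ab$ with no point of $X$ between them. Let $x$ be the one closer to $a$. The quadrilateral $uxyv$ is convex, so its diagonals $xv$ and $yu$ cross at a point $z\in X$.

The points $v$ and $y$ lie strictly on the same side of the line through $w$ and $x$. Being interior to $xv$, the point $z$ lies on that side too. Symmetrically, $z$ and $x$ lie strictly on the same side of the line through $w$ and $y$. Thus $z$ is in the open angle $\angle xwy$. Moreover, the line through $a$ and $b$ separates $z$ from $w$. Hence $wz$ crosses $xy$, which puts a point of $X$ between $x$ and $y$, a contradiction.

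**Step 3.** *The set $X$ contains a disk.*

The triangles $abu$ and $abv$ lie on the same side of $ab$, so their interiors share a disk. Each point of this disk is the crossing point of a segment from $u$ to a point of $ab$ and a segment from $v$ to a point of $ab$. By Step 2 it belongs to $X$. □

Two crossing segments still cross after a small perturbation of their endpoints, and the crossing point moves continuously. Hence the closure of a stable set is stable, and Theorem 1 follows from Lemmas 1 and 2. We also see that every sufficiently small perturbation of a seed is a seed.

## 3 Exact Intersections in the Limit

We need one standard fact from topology; see, e.g., Maehara [6]. *If a curve within a parallelogram joins two opposite sides, and a second curve within it joins the other two sides, then the curves meet.* Note also that two paths of a plane graph that meet must have a common vertex.

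For a sequence of point sets $V_n$, consider its lower limit
$$\liminf V_n=\{x\in\mathbb R^2\mid \operatorname{dist}(x,V_n)\to0\}.$$

**Lemma 3.** *If $G_n=(V_n,E_n)$ are finite plane graphs with $\delta(G_n)\to1$, then $X=\liminf V_n$ is closed and stable.*

*Proof.* The set $X$ is closed because $\limsup_n\operatorname{dist}(x,V_n)\le|xy|$ for all $x\in\mathbb R^2$ and $y\in X$.

Let $p,q,r,s\in X$ be such that $pq$ and $rs$ cross at $c$. Let $S$ and $S'$ be the closed strips of width $\epsilon$ centered on the lines of these two segments. Take $\epsilon>0$ so small that $p,q$ lie outside $S'$ and $r,s$ lie outside $S$.

Choose $p_n,q_n\in V_n$ with $p_n\to p$ and $q_n\to q$. A shortest path from $p_n$ to $q_n$ in $G_n$ stays in the ellipse
$$\{x\mid |p_nx|+|xq_n|\le\delta(G_n)\,|p_nq_n|\},$$
and these ellipses converge to the segment $pq$. So, for large $n$, the graph $G_n$ has a path within $S$ that runs from one side of $S'$ to the other. Likewise it has a path within $S'$ that runs from one side of $S$ to the other. By the fact above, applied to the parallelogram $S\cap S'$, these paths meet. They therefore have a common vertex, which necessarily lies in $S\cap S'$.

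As $\epsilon\to0$ the parallelogram shrinks to $c$. Hence $c\in X$. □

## 4 Lower Dilation Bounds by Rescaling

We can now prove the main result.

**Theorem 2 (Gap Theorem).** *If a finite set $P$ is non-stabilizing, then $\Delta(P)>1$.*

*Proof.* By Lemma 1 there is a seed in $P^\infty$. Center pairwise disjoint closed disks $D_1,\dots,D_5$ at its points, so small that any choice of one point from each disk is a seed. A *target of size* $\rho>0$ is the image of $(D_1,\dots,D_5)$ under a map $x\mapsto\rho x+y$. A set *hits* a target if it meets all five disks. For any sequence of sets $V_n$, the definition of the lower limit gives:

$(*)$ If the five centers of a target lie in $\liminf V_n$, then $V_n$ hits this target for all large $n$.

Suppose that there are finite plane graphs $G_n=(V_n,E_n)$ with $P\subseteq V_n$ and $\delta(G_n)\to1$. The set $\liminf V_n$ contains $P$ and is stable by Lemma 3, so it contains $P^\infty$. By $(*)$ we may assume that every $V_n$ hits a target.

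Let $\rho_n$ be the infimum of the sizes of the targets hit by $V_n$. Each such target contains five distinct points of the finite set $V_n$, so $\rho_n>0$. Choose a target of size less than $2\rho_n$ that is hit by $V_n$. Translate and scale $G_n$ so that this target becomes $(D_1,\dots,D_5)$. The dilation is unchanged, and the new vertex set $W_n$ has the following property:
$$W_n\text{ hits }(D_1,\dots,D_5),\text{ but no target of size at most }1/2. \tag{1}$$

Pick a point of $W_n$ in each $D_i$, and pass to a subsequence along which all five points converge. Their limits form a seed in $\liminf W_n$. This set is closed and stable by Lemma 3, so by Lemma 2 it contains a disk. The disk contains a target of size at most $1/2$. By $(*)$, the set $W_n$ hits that target for large $n$, contradicting (1). □

## 5 Open Problems

The gap must depend on $P$. Five points on a very flat circular arc contain a seed, so they are non-stabilizing by Lemma 2, yet the path through them has dilation arbitrarily close to 1. It would be interesting to have a good lower bound for $\Delta(P)-1$ in terms of the shape of a seed in $P^\infty$. One would also like to know $\sup_P\Delta(P)$, which lies between $1.0001$ and $1.1247$ by the Appendix and [1].

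## 6 Appendix

Here we carry out the wedge-and-descent idea of [4] for a filled square instead of its boundary. The constant is better than the one in [4], but the point set is larger.

**Theorem 3.** *Every finite plane graph $G=(V,E)$ whose vertex set contains a $200\times200$ square grid has dilation greater than $1.0001$.*

*Proof.* Let $\|\cdot\|$ be the maximum norm. Call $V$ *$h$-dense* if for every point $z$ with $\|z\|\le200h$ there is a vertex $v$ with $\|v-z\|\le h$. If the grid has unit spacing and is centered at the origin, then $V$ is $\frac12$-dense.

Assume $\delta(G)\le1.0001$. We claim that if $V$ is $h$-dense, then it is $\frac78h$-dense. Taking $z=(2h,0)$ then gives a vertex of norm between $h$ and $3h$ for arbitrarily small $h$, which is impossible for finite $V$.

To prove the claim, scale so that $h=1$, and move the origin to an arbitrary point of norm at most $175=200\cdot\frac78$. Now every point of norm at most $25$ has a vertex within $\|\cdot\|$-distance 1, and we must find a vertex of norm at most $\frac78$.

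Choose a vertex $p$ with $\|p-(-4,0)\|\le1$, and then a vertex $q=-5p+e$ with $\|e\|\le1$. The vector $q-p=-6p+e$ lies in $[17,31]\times[-7,7]$. So $|pq|<32$, and the line through $p$ and $q$ has slope at most $\frac7{17}<\frac37$ in absolute value. This line contains $(5p+q)/6=e/6$, so it meets the $y$-axis within $\frac16(1+\frac7{17})<\frac14$ of the origin.

A shortest path from $p$ to $q$ stays in an ellipse with foci $p,q$ and minor semi-axis $\frac12|pq|\sqrt{\delta(G)^2-1}$. Its vertical distance from the line is therefore at most
$$16\sqrt{1.0001^2-1}\,\sqrt{1+(7/17)^2}<\tfrac14 .$$
Thus every point $(x,y)$ of the path satisfies
$$|y|\le\tfrac37|x|+\tfrac12. \tag{2}$$
The path runs from $x\le-3$ to $x\ge14$, so by (2) it traverses the square $[-\frac78,\frac78]^2$ from left to right. Exchanging the coordinates, we obtain a second path that satisfies $|x|\le\frac37|y|+\frac12$ and traverses the square from bottom to top. The two paths have a common vertex $v$. It satisfies both inequalities, so $\|v\|\le\frac37\|v\|+\frac12$, that is, $\|v\|\le\frac78$. □
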